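\documentclass[reqno,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{tikz}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\N}{\mathbb N}
\newcommand{\rr}{\tilde r}
\newcommand{\lc}{\lceil}
\newcommand{\rc}{\rceil}

\begin{document}

\title{Short proofs of two upper bounds on online size Ramsey numbers for paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Builder presents edges of $K_\N$ one by one, and Painter at once makes each of them red or blue. The online size Ramsey number $\rr(P_k,P_n)$ is the number of edges Builder needs in order to be sure of a red path on $k$ vertices or a blue path on $n$ vertices. Bednarska-Bzd\k{e}ga proved that $\rr(P_k,P_n)\le 5n/3+12k$. We give a one-page proof of the stronger bound $5n/3+3k-6$, by a strategy with two rules. We also give a short proof of the bound $\rr(P_4,P_n)\le\lc 7n/5\rc-1$, due to her and to Zhang and Zhang, which treats all $n\ge 8$ at once.
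\end{abstract}

\section{Introduction}

In the online Ramsey game for graphs $G$ and $H$, a round consists of Builder selecting an edge of the infinite complete graph $K_\N$ and Painter giving it a colour, red or blue. The \emph{online size Ramsey number} $\rr(G,H)$ is the least number of rounds in which Builder can secure a red copy of $G$ or a blue copy of $H$ against every Painter. We consider the case of two paths, and write $P_n$ for the path on $n$ vertices.

Beck's theorem on size Ramsey numbers \cite{beck} shows that $\rr(P_k,P_n)=O(n+k)$. Grytczuk, Kierstead and Pra\l at \cite{gkp} obtained the explicit bound $2n+2k-7$ for $n,k\ge2$. Bednarska-Bzd\k{e}ga \cite{bb} lowered the coefficient of $n$ by proving that $\rr(P_k,P_n)\le 5n/3+12k$ for $k\ge5$. Cyman, Dzido, Lapinskas and Lo \cite{cdll} had conjectured that the right coefficient is $3/2$ for every fixed $k\ge 5$. However, $5/3$ turned out to be optimal, as shown by Mond and Portier \cite{mp} for $k\ge10$ and by Adamska and Adamski \cite{aa} for $k=9$.

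Our first aim is a simpler proof of the bound from \cite{bb}. It also gives a smaller error term.

\begin{theorem}\label{mainpk}
For all integers $n\ge1$ and $k\ge2$,
$$\rr(P_k,P_n)\le\frac53n+3k-6.$$
\end{theorem}

The proof in \cite{bb} has three stages, each with its own auxiliary structure and its own count. Builder makes many blue copies of $P_3$, joins them into fewer than $k$ paths, and then joins those by a different method. In Section~\ref{secpk} he keeps one red path throughout and always tries to extend it to a shortest available blue path. This rule is a common form of the first two stages of \cite{bb}, and it resembles depth-first search as used in \cite{bks}. The new point is what to do when no blue path is available: Builder releases the one attached \emph{nearest to the beginning} of the red path, giving up the vertex of attachment. That vertex never leaves the red path, so this happens fewer than $k$ times, and the third stage disappears. Passing an end of a blue path to a red path is an idea from \cite{gkp}. When only two blue paths remain, our procedure is close to the zigzag by which Beilis and Curbelo \cite{bc} join two paths.

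The larger part of \cite{bb} concerns $k=4$. It was shown in \cite{cdll} that $\rr(P_4,P_n)\ge\lc7n/5\rc-1$ for $n\ge4$, and equality was conjectured. The matching upper bound was proved in \cite{bb} for $n\ge10$, smaller cases being known, and independently by Zhang and Zhang \cite{zz}. Both proofs are long case analyses. We give a short one.

\begin{theorem}\label{mainp4}
For every integer $n\ge8$,
$$\rr(P_4,P_n)\le\Big\lc\frac75n\Big\rc-1.$$
\end{theorem}

As in \cite{bb,zz}, Builder prepares blue paths, spending two red edges per five vertices, and joins them by edges which Painter has to colour blue. Our links, tails and limbs are variants of the $(1,1)$-paths, extended $(2,0)$-paths and limbs of \cite{bb}, and the moves which create a limb are taken from there. The simplification comes from not requiring the number of vertices to grow in multiples of five. A single unforced edge then either enlarges a limb or disposes of it, and Builder just stops when he has $n$ vertices. The residue of $n$ modulo 5 plays no role. The tools are in Section~\ref{sectools} and the proof is in Section~\ref{secp4}. Neither of our proofs relies on any earlier result.

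\section{Preliminaries}

We write $v(P)$ for the number of vertices of a path $P$. A path with one vertex is \emph{trivial}. It counts as both red and blue, and its vertex serves as both of its ends. A vertex is \emph{free} if Builder has not used it yet.

As in \cite{bb}, we assume that Painter never completes a red $P_k$, and we bound the time needed for a blue $P_n$. Nothing is lost, because completing a red $P_k$ only ends the game sooner. If a strategy calls for an edge which already has a colour, Builder reads off that colour without spending a round. The number of rounds is therefore the number of coloured edges.

In both proofs Builder maintains a family of vertex-disjoint blue paths, which we call \emph{pieces}.

\section{Proof of Theorem \ref{mainpk}}\label{secpk}

Builder plays on a set $V$ of $N=n+k-1$ vertices. Besides the pieces he keeps a red path $R$, ordered from its first vertex to its last. Initially $R$ is empty and every vertex of $V$ is a trivial piece. Call a piece \emph{idle} if it is disjoint from $R$, and call a vertex of $V$ \emph{dead} if it belongs to no piece. The following will hold at all times.

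\begin{enumerate}[(A)]
\item $R$ consists of all dead vertices, followed by some vertices which are ends of pairwise different pieces.
\item If there is a dead vertex, then at most one piece is idle.
\end{enumerate}

While there are at least two pieces, Builder applies one of two rules.

\medskip\noindent
\textbf{Rule 1.} If no piece is idle, he takes the first vertex of $R$ which is not dead and deletes it from its piece. This vertex stays on $R$ and is now dead. The rest of the piece, if there is any, becomes an idle piece.

\medskip\noindent
\textbf{Rule 2.} Otherwise he takes an end $y$ of a shortest idle piece. If $R$ is empty, he appends $y$ to $R$. If not, he selects $xy$, where $x$ is the last vertex of $R$.
\begin{itemize}
\item If $xy$ is red, he appends $y$ to $R$.
\item If $xy$ is blue, he \emph{joins} the pieces of $x$ and $y$ by this edge. If $x$ is not an end of the resulting piece, he \emph{removes} $x$ from $R$.
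\end{itemize}

The vertex $x$ in Rule 2 is indeed an end of a piece. Otherwise, by (A), all of $R$ would be dead, so all pieces would be idle, contrary to (B). Both rules clearly preserve (A). They preserve (B) as well, since Rule 1 leaves at most one idle piece, while Rule 2 creates no dead vertex and does not increase the number of idle pieces.

Let $j$ be the number of joins and $r$ the number of removals. Each join decreases the number of pieces and nothing increases it, so $r\le j\le N-1$. Since $R$ never has more than $k-1$ vertices, Builder appends a vertex at most $r+k-1$ times, and by (A) at most $k-1$ vertices die. Hence the process stops, and the one remaining piece has at least $N-(k-1)=n$ vertices. The first appending needs no edge, so the number of rounds is at most
\begin{equation}\label{rounds}
j+r+k-2.
\end{equation}

It remains to see that at least $n/3$ joins cause no removal. Consider the play up to the first moment at which there is no trivial idle piece. Until then only Rule 2 is used, and $y$ is always a trivial piece. So every vertex enters $R$ as a trivial piece, stays there when it gets its first blue edge, and leaves when it gets its second. After that its piece is idle and is not touched during this period. At the moment in question, therefore, all pieces have at most three vertices and all trivial pieces lie on $R$. There are at least $n$ vertices outside $R$, so there are at least $n/3$ nontrivial pieces. The first edge of each of them was a join without a removal.

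Thus $r\le j-n/3$, and \eqref{rounds} is at most
$$2(N-1)-\frac n3+k-2=\frac53n+3k-6.$$
This proves Theorem \ref{mainpk}.\qed

\section{Tools for the game with a red $P_4$}\label{sectools}

From now on $k=4$, and every blue edge will lie in a piece. A vertex is \emph{hot} if it is incident with a red edge, and \emph{cold} otherwise. A \emph{red component} is a component of the graph formed by the red edges. Painter has to colour the following edges blue, so we say that Builder can \emph{force} them:

\begin{enumerate}
\item[(F1)] an edge between hot vertices from different red components;
\item[(F2)] an edge from an end of a red $P_3$ to a vertex outside this $P_3$.
\end{enumerate}

We use three kinds of objects.
\begin{itemize}
\item A \emph{link} is a piece, possibly trivial, with both ends hot.
\item A \emph{tail} is a piece $T$ with an end $u$ for which there is a red path $uu'u''$ with $u''\in V(T)$.
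\item A \emph{limb} is a pair $(Z,Q)$ of nontrivial pieces such that $Z$ has two cold ends, while $Q$ has one cold end and one hot end.
\end{itemize}

To \emph{merge} pieces $P$ and $P'$ is to replace them by one piece on $v(P)+v(P')$ vertices, in such a way that every blue edge still lies in a piece.

\begin{lemma}\label{merge}
Builder can merge two pieces $P$ and $P'$
\begin{enumerate}[(i)]
\item with at most one new red edge, if $P$ has a hot end;
\item with no new red edge, if $P$ is a tail.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S=\{y,y'\}$ consist of the ends of $P$ or, if $P$ is trivial, of its vertex and a free vertex. Define $S'=\{z,z'\}$ for $P'$ in the same way, disjoint from $S$. Any blue edge between $S$ and $S'$ merges the pieces; if it uses an added free vertex, that vertex takes the place of the corresponding trivial piece.

(i) Let $yw$ be red, and choose the notation so that $w\ne z'$. Consider the path $zyy'z'$ if $w=y'$, the path $zyz'y'$ if $w=z$, and the path $wyzy'$ otherwise. It is a $P_4$ made of $yw$ and two edges between $S$ and $S'$, so these two edges cannot both be red. Builder selects them in turn and stops at the first blue one.

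(ii) Take $uu'u''$ as in the definition of a tail. Then $u,u''\notin S'$, so by (F2) Builder can force an edge from $u$ to $S'\setminus\{u'\}$.
\end{proof}

Let $t$ denote the total number of vertices in the pieces and $\rho$ the number of red edges. A position is \emph{tidy} if its pieces are divided into links, tails and $\lambda\in\{0,1\}$ limbs so that
\begin{enumerate}[(a)]
\item no red component contains ends of two different pieces, tails being disregarded;
\item $5(\rho+\lambda)\le 2t$.
\end{enumerate}

Starting from a tidy position, Builder plays a \emph{phase} as follows. Each vertex called \emph{new} is a free vertex which is added to the pieces and increases $t$ by one. A phase ends with one of five outcomes, (O1)--(O5).

Builder takes a new vertex and grows a path from it, through new vertices, until an edge is coloured red. This gives a piece $C$ with an end $b$, a trivial piece $a$, and a red edge $ab$. By a \emph{test} we mean selecting $ad$ for a new vertex $d$. A red answer to a test always ends the phase in the following way.

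\begin{enumerate}
\item[(O1)] The path $bad$ is red. By (F2), Builder forces $bp$ and $pd$ for a new vertex $p$. If $C$ was trivial, he also forces $bq$ for a new vertex $q$. The piece containing $b$ and $d$ is a tail, and $a$ is a link.
\end{enumerate}

If $C$ is trivial, Builder makes a test. If the answer is blue, he exchanges the names of $a$ and $b$ and takes the new blue edge as $C$. So we may go on assuming that $C$ has a second end $c\ne b$, which is cold, and that $a$ is still a trivial piece.

\medskip\noindent
\textbf{Case 1.} There is no limb.\smallskip

Builder makes a test. If $ad$ is blue, he selects $bz$ for a new vertex $z$.
\begin{enumerate}
\item[(O2)] If $bz$ is blue, then $Z=c\ldots bz$ and $Q=ad$ form a limb.
\item[(O3)] If $bz$ is red, then the path $abz$ is red. By (F2), Builder forces $cz$ and $zd$, and obtains the link $b\ldots czda$.
\end{enumerate}

\noindent
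\textbf{Case 2.} There is a limb $(Z,Q)$.\smallskip

Let $z,z'$ be the ends of $Z$, and let $g$ be the cold end and $h$ the hot end of $Q$. Builder selects $bz$.
\begin{enumerate}
\item[(O4)] If $bz$ is blue, then $c\ldots bz\ldots z'$ replaces $Z$ in the limb, and $a$ is a link.
\item[(O5)] If $bz$ is red, then the path $abz$ is red. By (F2), Builder forces $ca$, $az'$ and $zg$. This uses up the limb and gives the link from $b$ to $h$ shown below, where the forced edges are dashed.
\end{enumerate}

\begin{center}
\begin{tikzpicture}[pt/.style={circle,fill=black,inner sep=1.6pt}]
\node[pt,label=below:$b$] (b) at (0,0) {};
\node[pt,label=below:$c$] (c) at (2,0) {};
\node[pt,label=below:$a$] (a) at (3,0) {};
\node[pt,label=below:$z'$] (y) at (4,0) {};
\node[pt,label=below:$z$] (z) at (6,0) {};
\node[pt,label=below:$g$] (g) at (7,0) {};
\node[pt,label=below:$h$] (h) at (9,0) {};
\draw[blue,very thick] (b) -- node[below,black] {$C$} (c);
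\draw[blue,very thick] (y) -- node[below,black] {$Z$} (z);
\draw[blue,very thick] (g) -- node[below,black] {$Q$} (h);
\draw[blue,very thick,dashed] (c)--(a) (a)--(y) (z)--(g);
\draw[red,very thick] (b) to[bend left=25] (a);
\draw[red,very thick] (b) to[bend left=35] (z);
\end{tikzpicture}
\end{center}

\begin{lemma}\label{phase}
The position after a completed phase is tidy.
\end{lemma}

\begin{proof}
The red edges of the phase join vertices which were cold before it, so they form a new red component. Disregarding tails, this component contains an end of only one piece: the piece containing $a$. The older hot ends are still ends, and no two pieces with such ends have been joined. So (a) is preserved. The parameters change as follows.
$$
\begin{array}{l|ccccc}
&\text{(O1)}&\text{(O2)}&\text{(O3)}&\text{(O4)}&\text{(O5)}\\\hline
\text{change of }t\text{, at least}&5&5&5&3&3\\
\text{change of }\rho&2&1&2&1&2\\
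\text{change of }\lambda&0&1&0&0&-1
\end{array}
$$
Each column preserves (b).
\end{proof}

\section{Proof of Theorem \ref{mainp4}}\label{secp4}

Builder will end with a single piece on $n$ vertices, and hence with exactly $n-1$ blue edges. So it suffices to keep the number of red edges at most $\lc2n/5\rc$.

\medskip\noindent
\textbf{Stage 1.}\smallskip

The empty position is tidy. Builder plays phase after phase, and stops as soon as he needs a new vertex while $t=n$. If the vertex he needs is $p$ in (O1), he makes room for it by discarding the trivial piece $a$, forces $bp$ and $pd$, and then stops. In every case $t=n$.

By Lemma \ref{phase}, the position before the interrupted phase was tidy. That phase has added to it either nothing or one of the following:
\begin{enumerate}[(I)]
\item a piece $C$, and no red edge;
\item two pieces $A$ and $C$ with ends $a$ and $b$, and the red edge $ab$; here $A$ is trivial if there is a limb;
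\item a tail on at least three vertices, possibly the link $a$, and two red edges.
\end{enumerate}
The added red edges form a new red component, so (a) still holds except for the pair $A,C$. Put $\varepsilon=1$ in case (I) and $\varepsilon=0$ otherwise. The interrupted phase contributes $1$ to $\rho+\varepsilon$ and at least $1$ to $t$ in cases (I) and (II). It contributes $2$ and at least $3$, respectively, in case (III). Hence (b) gives $5(\rho+\lambda+\varepsilon)\le2n+4$, that is,
\begin{equation}\label{budget}
\rho+\lambda+\varepsilon\le\Big\lc\frac25n\Big\rc.
\end{equation}
So Builder can afford $\lambda+\varepsilon$ further red edges.

\medskip\noindent
\textbf{Stage 2.}\smallskip

If there is a limb, Builder turns it into one piece $L$ with a hot end. In the notation of Case 2, he selects $zg$. If it is blue, then $L=z'\ldots zg\ldots h$. If it is red, it forms a new red component, so he forces $zh$ by (F1) and takes $L=z'\ldots zh\ldots g$. This costs at most $\lambda$ red edges and creates no new exception to (a).

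Next he lists $L$, $A$ and all the links in this order, omitting whatever is absent, and connects consecutive pieces through their hot ends. All inner members of the list have both ends hot, and by (a) and (F1) all the connecting edges can be forced. If the list is nonempty, the result is a piece $P$ whose last vertex is hot.

If both $P$ and $C$ exist, he merges them as follows.
\begin{itemize}
\item In case (I) he uses Lemma \ref{merge}(i), at the cost of at most $\varepsilon=1$ red edge.
\item In case (II), if the list contained a link, then the last vertex of $P$ and the vertex $b$ lie in different red components. He forces the edge between them by (F1).
\item In case (II), if the list contained no link, he uses Lemma \ref{merge}(i). Here we count the red edges directly. Every outcome except (O2) creates a link, and (O2) cannot occur twice in a row. So at most one phase was completed, and it had one red edge. The interrupted phase, the construction of $L$ and the present merging add at most one each. The total is at most $4\le\lc2n/5\rc$, because $n\ge8$.
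\end{itemize}

Now all pieces except at most one are tails. Builder attaches the tails one at a time by Lemma \ref{merge}(ii), with no new red edge, until a single piece remains. It is a blue $P_n$. By \eqref{budget}, or by the direct count above, the number of rounds is at most
$$n-1+\Big\lc\frac25n\Big\rc=\Big\lc\frac75n\Big\rc-1.$$
This proves Theorem \ref{mainp4}.\qed

\end{document}
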